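\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.2in,bottom=1.2in,left=1in,right=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ii}{\hat{\imath}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Push}{Push}

\title[Abelianization of symmetric mapping class groups]{A Short Computation of the Abelianization of Symmetric Mapping Class Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a surface $S$ of genus at least $4$, a nonzero class $[\beta]\in H_1(S;\ZZ/p\ZZ)$ determines a cyclic cover $\widetilde S\to S$ with deck group $\langle\sigma\rangle$. For odd primes $p$, Zhong found the abelianizations of the stabilizer of $[\beta]$ in $\Mod(S)$ and of the centralizer of $\sigma$ in $\Mod(\widetilde S)$. We give a short proof of both results. It combines handle pushing with a few identities for transvections, and it needs no spectral sequences, no homology of symplectic groups, and no Prym representation.
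\end{abstract}

\maketitle

\section{Introduction}

Write $S_g$ for the closed oriented surface of genus $g$, and $S_{g,1}$ and $S_g^1$ for the same surface with one puncture and with one boundary component. Let $S$ be one of these, and let $\Mod(S)$ be its mapping class group, with the boundary fixed pointwise.

Ivanov \cite{Ivanov} asked whether finite-index subgroups of $\Mod(S)$ have finite abelianization when $g\ge3$. McCarthy \cite{McCarthy} and Hain \cite{Hain} showed that they do if they contain the Torelli group. A basic example of such a subgroup is
\[\Mod(S,[\beta])=\{f\in\Mod(S): f[\beta]=[\beta]\},\qquad 0\ne[\beta]\in H_1(S;\ZZ/p\ZZ),\]
for a prime $p$. Its abelianization was found by Sato \cite{Sato} for $p=2$ and by Zhong \cite{Zhong} for odd $p$. The purpose of this paper is to give a short proof of Zhong's results.

\begin{theorem}[{\cite[Theorem 1.1]{Zhong}}]\label{thm:beta}
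If $g\ge4$ and $p$ is an odd prime, then
\[H_1(\Mod(S,[\beta]);\ZZ)\cong
\begin{cases}
\ZZ/p\ZZ & \text{if $S=S_g$ and $g\not\equiv1\pmod p$},\\
(\ZZ/p\ZZ)^2 & \text{if $S=S_g$ and $g\equiv1\pmod p$},\\
(\ZZ/p\ZZ)^2 & \text{if $S=S_{g,1}$ or $S=S_g^1$}.
\end{cases}\]
\end{theorem}

Intersection with $[\beta]$ defines a $p$-fold cyclic cover $\widetilde S\to S$. Let $\sigma$ be the deck transformation corresponding to $1\in\ZZ/p\ZZ$. For $S=S_g$, the \emph{symmetric mapping class group} $\Mod(\widetilde S,\sigma)$ is the centralizer of $\sigma$ in $\Mod(\widetilde S)$. By Birman--Hilden \cite{BH}, its elements are represented by lifts of diffeomorphisms of $S_g$, and projecting them gives an exact sequence
\begin{equation}\label{eq:BH}
1\to\langle\sigma\rangle\cong\ZZ/p\ZZ\to\Mod(\widetilde S,\sigma)\to\Mod(S_g,[\beta])\to1.
\end{equation}
For $S=S_{g,1}$ or $S_g^1$, as in \cite{Zhong}, the group $\Mod(\widetilde S,\sigma)$ is the copy of $\Mod(S,[\beta])$ formed by the lifts that fix the punctures or the boundary of $\widetilde S$.

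\begin{theorem}[{\cite[Theorem 1.3]{Zhong}}]\label{thm:sigma}
If $g\ge4$ and $p$ is an odd prime, then $H_1(\Mod(\widetilde S,\sigma);\ZZ)\cong(\ZZ/p\ZZ)^2$ for each of the three surfaces $S$.
\end{theorem}

The proof in \cite{Zhong} computes $H_1$, $H_2$ and a twisted $H_1$ of the stabilizer of $[\beta]$ in $\Sp_{2g}(\ZZ/p\ZZ)$. It draws on the Schur multiplier of $\Sp_{2g}(\ZZ/p\ZZ)$, the abelianizations of the Torelli group and of the level $p$ subgroup of $\Sp_{2g}(\ZZ)$, and Looijenga's description of the image of the Prym representation.

We use none of these results. For $S=S_g^1$ we show directly that the abelianization has at most $p^2$ elements. The image of the Torelli group is cyclic because it comes from pushing a single handle around the surface. The quotient by this image is cyclic because it can be read off from the orbit of a single integral homology class. Both groups are killed by $p$. Two explicit homomorphisms attain the bound, and all the other groups in the theorems are quotients of this one. Apart from textbook material and \eqref{eq:BH}, the only input is Johnson's theorem \cite{Johnson79} that bounding pair maps generate the Torelli group.

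Several ideas are taken from earlier work. Bounding the order through the Torelli group and then attaining the bound with an explicit map is Sato's plan for $p=2$ \cite{Sato}. The two homomorphisms are Zhong's, and so is the use of the punctured surface in Theorem~\ref{thm:sigma}. Zhong builds the second homomorphism from Morita's crossed homomorphism \cite{Morita}; we use the winding number form of the latter, due to Trapp \cite{Trapp} and Furuta. That bounding pair maps give torsion classes goes back to McCarthy \cite{McCarthy}; see also \cite[Lemma 4.3]{Putman}. Reducing vectors by transvections is a classical technique, and it was used in \cite{DDPR} to find generators of $\Mod(S_g,[\beta])$.

\medskip
\noindent\textbf{Outline.} The upper bound is proved in Section~\ref{sec:upper}, Theorem~\ref{thm:beta} in Section~\ref{sec:beta}, and Theorem~\ref{thm:sigma} in Section~\ref{sec:sigma}.

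\section{An upper bound for the homology of the stabilizer}\label{sec:upper}

In this section $S=S_g^1$ with $g\ge4$, and $p$ is a prime. Put
\[G=\Mod(S,[\beta]),\qquad H=H_1(S;\ZZ),\]
and let $\I\le G$ be the Torelli group, the kernel of the action of $\Mod(S)$ on $H$. We write $\ii$ for the intersection form. Curves are simple and closed, and Dehn twists act on $H$ by $T_\gamma(z)=z+\ii(\gamma,z)\gamma$. A \emph{bounding pair of genus $m\ge1$} consists of disjoint nonseparating curves $\gamma,\gamma'$ that form the boundary of a subsurface of genus $m$. We orient them to be homologous.

We need the following classical facts.
\begin{enumerate}
\item\label{fact:sp} In every genus, $\Mod(S)\to\Sp(H)$ is onto, and $\Sp(H)$ is transitive on pairs $(u,v)$ with $\ii(u,v)=1$. Every primitive vector of $H$, and hence every nonzero vector of $H/pH$, is represented by a nonseparating curve \cite[Chapter 6]{FM}.
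\item\label{fact:perfect} The mapping class group of a compact connected oriented surface of genus at least $3$ is perfect, for any number of boundary components \cite[Theorem 5.1]{Korkmaz}.
\item\label{fact:johnson} For $g\ge3$, the group $\I$ is generated by the maps $T_\gamma T_{\gamma'}^{-1}$, where $\gamma,\gamma'$ is a bounding pair of genus $1$ \cite{Johnson79}.
\item\label{fact:push} Let $\Sigma$ be a compact oriented surface of genus at least $2$ with an interior point $*$. Forgetting $*$ is a surjection $\Mod(\Sigma,*)\to\Mod(\Sigma)$, whose kernel is the image of the point-pushing map $\Push\colon\pi_1(\Sigma,*)\to\Mod(\Sigma,*)$. For a simple loop $\ell$ we have $\Push(\ell)=T_\gamma T_{\gamma'}^{-1}$, where $\gamma,\gamma'$ bound an annular neighborhood of $\ell$. If $\Sigma'$ is the complement of an open disk about $*$, then $\Mod(\Sigma,*)$ is the quotient of $\Mod(\Sigma')$ by the twist about the new boundary curve \cite[Proposition 3.19 and \S4.2]{FM}.
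\end{enumerate}
In \eqref{fact:push}, given a nonseparating curve in $\Sigma'$, we can choose the standard generators of $\pi_1(\Sigma,*)$ so that one crosses this curve once and the others miss it. We call such generators \emph{adapted} to the curve. They are nonseparating simple loops.

Fix an oriented nonseparating curve $\beta$ representing $[\beta]$ and a curve $\alpha$ crossing it once. Let $a,b\in H$ be the classes of $\alpha,\beta$, with $\ii(a,b)=1$, and put
\[W=\langle a,b\rangle^\perp\subset H,\qquad \phi(z)=\ii(z,b)\bmod p.\]
Note that $T_\gamma^k\in G$ whenever $k\phi(\gamma)=0$. Let $P\le G$ be the group of mapping classes supported in the complement of $\beta$. This complement has genus $g-1\ge3$, so by \eqref{fact:perfect},
\begin{equation}\label{eq:P}
P\text{ maps to zero in }H_1(G;\ZZ).
\end{equation}
The next lemma is well known.

\begin{lemma}\label{lem:stab}
The stabilizer of $b\in H$ in $\Mod(S)$ is $\I P$. Consequently, homologous oriented nonseparating curves lie in the same $\I$-orbit.
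\end{lemma}

\begin{proof}
Suppose $fb=b$, and write $fa=a+kb+z$ with $z\in W$. For primitive $e\in W$, both $e$ and $e+b$ are represented by curves missing $\beta$. The resulting element $T_{e+b}T_e^{-1}$ of $P$ changes $z$ to $z-e$. Multiplying $f$ by such elements and then by a power of $T_\beta$, we arrange that $fa=a$. Now $f$ acts on $H$ by an element of $\Sp(W)$, which by \eqref{fact:sp} is realized in the complement of $\alpha\cup\beta$. Hence $f\in P\I=\I P$.

A nonseparating curve of class $b$ has the form $f(\beta)$ with $fb=b$, so it lies in the $\I$-orbit of $\beta$. The argument applies with any nonseparating curve in place of $\beta$.
\end{proof}

Let $J$ be the image of $\I$ in $H_1(G;\ZZ)$. We bound first $J$ and then the quotient by $J$.

\begin{proposition}\label{prop:torelli}
The group $J$ is cyclic of order dividing $p$.
\end{proposition}

\begin{proof}
Let $t=T_\gamma T_{\gamma'}^{-1}$ be one of the generators in \eqref{fact:johnson}. By Lemma~\ref{lem:stab} there is $h\in\I$ with $h(\gamma)=\gamma'$. Thus
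\[t^k=T_\gamma^k\,h\,T_\gamma^{-k}\,h^{-1}\]
is a commutator in $G$ whenever $k\phi(\gamma)=0$. Taking $k=p$ shows that $pJ=0$. Taking $k=1$ shows that $J$ is generated by the classes of those $t$ with $\phi(\gamma)\ne0$.

Fix a one-holed torus $D_0\subset S$ disjoint from $\beta$. Collapsing $D_0$ to a point $*$ gives a surface $\Sigma$. By \eqref{fact:push}, each element of $\pi_1(\Sigma,*)$ determines a mapping class of $S$ up to powers of $T_{\partial D_0}\in P\cap\I$. These mapping classes lie in $\I$, since the standard generators give bounding pair maps. By \eqref{eq:P} we obtain a homomorphism
\[\mu\colon\pi_1(\Sigma,*)\to J.\]
Among generators adapted to $\beta$, all but one give elements of $P$. So the image of $\mu$ is cyclic, and it remains to show that it contains the class of $t$ when $\phi(\gamma)\neq0$.

Let $R$ be the genus $1$ subsurface bounded by $\gamma\cup\gamma'$, and choose curves $\delta,\epsilon\subset R$ that cross once. Since $R\setminus(\delta\cup\epsilon)$ is connected, we can slide $\delta$ over $\gamma$ along an arc that misses $\epsilon$ and starts on either side of $\delta$. The new curve still crosses $\epsilon$ once, and its class is $\delta\pm\gamma$, with the sign of our choice. As $\phi(\gamma)$ generates $\ZZ/p\ZZ$, repeated slides give $\phi(\delta)=0$. In the same way we then arrange $\phi(\epsilon)=0$.

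A regular neighborhood of $\delta\cup\epsilon$ is now a one-holed torus $D\subset R$ whose homology is orthogonal to $[\beta]$ modulo $p$. By \eqref{fact:sp}, applied to a copy of $S_{g-1}^1$ in $S\setminus D$, the class $[\beta]\in H/pH$ is represented by a nonseparating curve $\beta'$ disjoint from $D$. By the change of coordinates principle, some $f\in\Mod(S)$ takes $D$ to $D_0$ and the oriented curve $\beta'$ to $\beta$. Then $f\in G$, so conjugating by $f$ does not change the class of $t$. We may therefore assume that $D=D_0$. In that case $R$ collapses to an annulus about $*$ in $\Sigma$, and the class of $t$ is the value of $\mu$ on a core loop of this annulus.
\end{proof}

\begin{proposition}\label{prop:quotient}
The group $A=H_1(G;\ZZ)/J$ is generated by the class $x$ of $T_\alpha^p$, and $px=0$.
\end{proposition}

\begin{proof}
Let $V=Gb\subset b+pH$ be the orbit of $b$. By Lemma~\ref{lem:stab} and \eqref{eq:P}, the class $[f]\in A$ of an element $f\in G$ depends only on $fb$. This defines a surjective function
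\[F\colon V\to A,\qquad F(fb)=[f],\]
with $F(b)=0$. Suppose that $v\in V$ and $\ii(c,v)=1$. By \eqref{fact:sp} there is $f\in\Mod(S)$ with $fa=c$ and $fb=v$, and $f\in G$ because $v\equiv b \pmod p$. Since $fT_\alpha^{kp}b=v+kpc$, this vector lies in $V$ and
\begin{equation}\label{eq:step}
F(v+kpc)=F(v)+kx\qquad(k\in\ZZ).
\end{equation}
We claim that if in addition $u\in H$ satisfies $\ii(c,u)=0$, then $v+pu\in V$ and
\begin{equation}\label{eq:move}
F(v+pu)=F(v)+\ii(u,v)\,x.
\end{equation}
Indeed, put $k=\ii(u,v)-1$. Then $\ii(u-kc,\,v+kpc)=1$, so \eqref{eq:step} applies to both of the steps
\[v\ \longmapsto\ v+kpc\ \longmapsto\ (v+kpc)+p(u-kc)=v+pu.\]
They change $F$ by $kx$ and by $x$, which proves the claim.

Now let $v=b+pz$ be any element of $V$. The $W$-component of $z$ is a multiple of a member of some symplectic basis of $W$. As $W$ has rank at least $4$, there are $e,e'\in H$ orthogonal to $a,b,z$ with $\ii(e,e')=1$. Applying \eqref{eq:move} at $b$ with $c=a$ gives
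\[F(b+pe)=F(b+pe')=F(b+pe+pe')=0.\]
Applying it at $b+pe'$ with $c=a$ and $u=e$ then gives
\[0=\ii(e,\,b+pe')\,x=px.\]
Finally, choose $c$ with $\ii(c,v)=1$. Since $\ii(e',v)=0$ and $\ii(e',e-z)=-1$, we can add a multiple of $e'$ to $c$ so that also $\ii(c,e-z)=0$. Applying \eqref{eq:move} at $v$ with $u=e-z$ gives
\[0=F(b+pe)=F(v)+\ii(e-z,v)\,x.\]
So every value of $F$ is a multiple of $x$.
\end{proof}

Together the two propositions give the bound we need.

\begin{corollary}\label{cor:bound}
The group $H_1(\Mod(S_g^1,[\beta]);\ZZ)$ has at most $p^2$ elements.
\end{corollary}

\section{The abelianization of \texorpdfstring{$\Mod(S,[\beta])$}{Mod(S,[beta])}}\label{sec:beta}

We keep the notation of Section~\ref{sec:upper} and construct two homomorphisms $G\to\ZZ/p\ZZ$. The first is
\[\chi(f)=\tfrac1p\,\ii(fb,b)\bmod p.\]
If $f,h\in G$ and $hb=b+pu$, then modulo $p$ we have
\[\chi(fh)-\chi(f)=\ii(fu,b)=\ii(fu,fb)=\ii(u,b)=\chi(h).\]
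So $\chi$ is a homomorphism. It vanishes on $\I$, and $\chi(T_\alpha^p)=1$.

For the second, fix a nowhere vanishing vector field $\xi$ on $S_g^1$. Let $w(\gamma)\in\ZZ$ be the winding number, relative to $\xi$, of the tangent vector of an oriented curve $\gamma$. It is an isotopy invariant with two standard properties \cite{HJ}, \cite[Lemma 2.4]{CS}:
\begin{equation}\label{eq:winding}
\begin{aligned}
w(T_\gamma^k\delta)&=w(\delta)+k\,\ii(\gamma,\delta)\,w(\gamma)&&\text{for all curves $\gamma,\delta$},\\
w(\gamma)-w(\gamma')&=\pm2m&&\text{for a bounding pair $\gamma,\gamma'$ of genus $m$}.
\end{aligned}
\end{equation}
The second is the Poincar\'e--Hopf theorem. For a diffeomorphism $f$, the difference $w(f\gamma)-w(\gamma)$ is the degree along $\gamma$ of the angle between $f^*\xi$ and $\xi$. This angle is a map $S_g^1\to \mathbb{R}/2\pi\ZZ$, so the difference is a linear function $\kappa_f\colon H\to\ZZ$ of the class of $\gamma$. By definition $\kappa_{fh}(b)=\kappa_f(hb)+\kappa_h(b)$. Since $hb\equiv b\pmod p$ for $h\in G$, the map
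\[\psi(f)=\kappa_f(b)=w(f\beta)-w(\beta)\pmod p\]
is a homomorphism on $G$.

Put $\Phi=(\chi,\psi)\colon G\to(\ZZ/p\ZZ)^2$. If $\gamma,\gamma'$ is a bounding pair of genus $m$, then \eqref{eq:winding} gives
\begin{equation}\label{eq:values}
\Phi(T_\alpha^p)=(1,0),\qquad \Phi(T_\gamma T_{\gamma'}^{-1})=(0,\pm2m\,\phi(\gamma)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
Take $\gamma=\alpha$ and $m=1$ in \eqref{eq:values}. As $p$ is odd, $\Phi$ is onto. By Corollary~\ref{cor:bound} it induces an isomorphism
\[H_1(\Mod(S_g^1,[\beta]);\ZZ)\cong(\ZZ/p\ZZ)^2.\]
It follows that the abelianization of any quotient $G/N$ is $(\ZZ/p\ZZ)^2/\Phi(N)$.

By \eqref{fact:push}, the group $\Mod(S_{g,1},[\beta])$ is the quotient of $G$ by the boundary twist. This twist lies in $P$, on which $\Phi$ vanishes. So $\Phi$ descends to $\Mod(S_{g,1},[\beta])$ and is its abelianization map.

The group $\Mod(S_g,[\beta])$ is the further quotient by $\Push(\pi_1(S_g,*))$. Take generators of $\pi_1(S_g,*)$ adapted to $\beta$. Those that miss $\beta$ give images of elements of $P$. The remaining one gives the image of $T_\gamma T_{\gamma'}^{-1}$, where $\gamma,\gamma'\subset S_g^1$ is a bounding pair of genus $g-1$ with $\phi(\gamma)=\pm1$. By \eqref{eq:values},
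\begin{equation}\label{eq:push}
\Phi(\Push(\ell))=\bigl(0,\pm(2g-2)\,\phi(\ell)\bigr)\qquad\text{for all }\ell\in\pi_1(S_g,*),
\end{equation}
with a sign independent of $\ell$. Therefore
\[H_1(\Mod(S_g,[\beta]);\ZZ)\cong\ZZ/p\ZZ\oplus\ZZ/\gcd(p,2g-2)\ZZ.\qedhere\]
\end{proof}

\section{The abelianization of \texorpdfstring{$\Mod(\widetilde S,\sigma)$}{the symmetric mapping class group}}\label{sec:sigma}

The symmetric mapping class group is one more quotient of $G$, so \eqref{eq:push} determines its abelianization as well.

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
For $S=S_{g,1}$ and $S=S_g^1$ the statement is part of Theorem~\ref{thm:beta}. Let $S=S_g$, and fix a point $\tilde*\in\widetilde S$ over $*$. Taking the lift that fixes $\tilde *$ defines a homomorphism
\[L\colon\Mod(S_{g,1},[\beta])\to\Mod(\widetilde S,\sigma),\]
whose composite with the projection in \eqref{eq:BH} is the map that forgets $*$.

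The isotopy of $S_g$ that drags $*$ around a loop $\ell$ lifts to an isotopy of $\widetilde S$ that starts at the identity and drags $\tilde*$ to $\sigma^{\phi(\ell)}\tilde*$. Hence $L(\Push(\ell))=\sigma^{\pm\phi(\ell)}$. By \eqref{eq:BH}, the map $L$ is therefore onto, with kernel
\[\{\Push(\ell):\phi(\ell)=0\}.\]
By \eqref{eq:push}, $\Phi$ vanishes on this kernel. Thus $H_1(\Mod(\widetilde S,\sigma);\ZZ)\cong(\ZZ/p\ZZ)^2$.
\end{proof}

\begin{remark}
The proofs also give the generators behind the coset representatives of \cite[Corollaries 1.2 and 1.4]{Zhong}. By \eqref{eq:values}, each abelianization above is generated by the images of $T_\alpha^p$ and $T_\alpha T_{\alpha'}^{-1}$, for any bounding pair $\alpha,\alpha'\subset S_g^1$ of genus prime to $p$. (If $p$ divides the genus, the second image is zero.) If $S=S_g$ and $g\not\equiv1\pmod p$, then by \eqref{eq:push} the second generator can be omitted for $\Mod(S_g,[\beta])$, and can be replaced by $\sigma$ for $\Mod(\widetilde S,\sigma)$.
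\end{remark}

\end{document}
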